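\documentclass{amsart}
\usepackage{amsmath, amssymb}

\def\aut{\operatorname{Aut}}
\def\ab{\operatorname{ab}}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\Frac{\operatorname{Frac}}
\def\Aff{\operatorname{Aff}}
\def\dcf{\operatorname{DCF}_0}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[First integrals and abelian reduction]{First integrals on products and abelian reduction: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

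\begin{document}

\begin{abstract}
Jaoui and Moosa proved that an algebraic vector field whose cartesian square has no nontrivial rational first integral has none on any cartesian power. A proof using only linear algebra and a pair of commuting derivations is given here. The abelian reduction of an internal type, on which the original proof rests, is also constructed directly, as a space of orbits. Its binding group is shown to be isogenous, but not always isomorphic, to the abelian part of the binding group of the type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Results about differential equations that are discovered through model theory sometimes turn out to have elementary explanations. This note gives one for the first theorem of Jaoui and Moosa's paper~\cite{JM}. It also gives a short, separate treatment of the tool they introduced to prove it, the {\em abelian reduction}.

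We start with the theorem on vector fields, in its geometric and its model-theoretic form. Let $(X,v)$ and $(Y,w)$ be irreducible algebraic vector fields over an algebraically closed field $k$ of characteristic zero. A {\em rational first integral} of $(X,v)$ is an element of $k(X)$ killed by the derivation that $v$ induces. It is {\em trivial} if it lies in $k$.

\begin{theorem}[{\cite[Theorem~1.1]{JM}}]
\label{main}
Assume that all rational first integrals of $(X^2,v^2)$ are trivial. Then every rational first integral of $(X\times Y,v\times w)$ comes from one of $(Y,w)$. In particular, all rational first integrals of $(X^n,v^n)$ are trivial for each $n\geq1$, and so are those of $(X\times Y,v\times w)$ whenever those of $(Y,w)$ are.
\end{theorem}

\begin{customthm}{\ref{main} (Model-theoretic formulation)}
In $\dcf$, let $p$ be a complete stationary type over a set of constants. If $p^{(2)}$ is weakly orthogonal to the constants, then $p$ is orthogonal to the constants.
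\end{customthm}

These are Corollaries~\ref{geometric} and~\ref{modeltheoretic} below. The finite rank hypothesis of~\cite{JM} is not needed.

The proof in~\cite{JM} passes to an image of $p$ that is internal to the constants and analyses its binding group. It uses the Galois correspondence, the decompositions of Chevalley and Rosenlicht, abelian reduction, and the commutativity of linear binding groups over constant parameters. The closest later work also relies on algebraic groups. Bell, Moosa and Satriano~\cite{BMS} prove the analogue for rational self-maps by constructing a group action, and Kamensky and Moosa~\cite{KM} reprove that analogue with binding groups. Eagles and Jimenez~\cite{EJ} use binding groups to get an explicit orthogonality criterion for rational vector fields on affine space.

The proof given here uses no groups and no model theory. Its only ingredient is the classical linear disjointness of a differential field from the constants of an extension, which we reprove in Section~\ref{sec:constants}. The point is that $v\times 0$ commutes with $v\times w$. From this we deduce that if $f(x,y)$ is a first integral, then $f(x_2,y)$ is a rational function of $x_1$, $x_2$ and first integrals in the variables $(x_1,y)$. For $x'=y'=1$ this is the identity
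$$x_2-y=(x_2-x_1)+(x_1-y).$$
When $X^2$ has no nontrivial first integral, the separate dependence on $(x_1,x_2)$ must disappear, and then $f(x_2,y)$ cannot depend on $x_2$. Comparing $f(x_1,y)$ with $f(x_2,y)$ is a familiar device in the theory of weak mixing, where one can integrate out~$y$. The analogy with that theory (see~\cite[Proposition~4.4]{Fu}) was pointed out in~\cite{JM}.

We turn to the abstract theorem of~\cite{JM}; the terminology is recalled in Section~\ref{sec:abred}. As in that paper, an {\em abelian variety} is a projective algebraic group, connected or not.

\begin{theorem}
\label{abred}
Work in a totally transcendental theory with elimination of imaginaries and a $0$-definable pure algebraically closed field $\C$. Let $p\in S(B)$ be $\C$-internal, with binding group $G$, and let $L$ be the largest connected linear subgroup of $G$. Sending $a\models p$ to a code for the orbit $La$ defines a fibration $f:p\to p_{\ab}$ with the following properties.
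\begin{enumerate}
\item The binding group of $p_{\ab}$ is an abelian variety.
\item Every definable function from $p$ to a type over $B$ whose binding group is an abelian variety factors through $f$.
\item If $B=\acl(B)$ and $p$ is weakly $\C$-orthogonal, then $G$ is connected, and $f$ induces an isogeny from its abelian part $G/L$ onto the binding group of $p_{\ab}$. The kernel is $LG_a/L$, where $G_a$ is the stabiliser of any $a\models p$.
\end{enumerate}
\end{theorem}

This combines Theorems~\ref{exists} and~\ref{isogeny} below. It is~\cite[Theorem~1.5]{JM} with one change: in the situation of~(3), the two groups are there asserted to be equal. By~(3), the natural map is an isomorphism exactly when $G_a\leq L$, which holds for instance if $G$ is commutative or $G_a$ is connected. In general the assertion is false. In Example~\ref{counter} the two groups are nonisomorphic elliptic curves.

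In~\cite{JM} the type $p_{\ab}$ is obtained as the type of a canonical base, and its binding group is identified afterwards by Galois theory. We instead imitate the classical description of the Albanese variety of a homogeneous space by orbits of the linear part~\cite{Is,Br}. The isogeny in~(3) is the counterpart of the Nishi--Matsumura theorem~\cite{Ma}. The proofs of Theorems~\ref{main} and~\ref{abred} are independent of each other and use no result of~\cite{JM}. The other applications in~\cite{JM} are not treated here.

\medskip
\subsection{Notation}
The constants of a differential field $(F,\delta)$ are denoted by $F^\delta$. Juxtaposition of fields means compositum, and juxtaposition of parameter sets means union. Statements of~\cite{JM} are numbered as in the arXiv version.

\bigskip
\section{Preliminaries on constants}
\label{sec:constants}

\noindent
The following lemma is classical; see~\cite[Chapter~II, \S1]{Ko}.

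\begin{lemma}
\label{disjoint}
Let $(\Omega,\delta)$ be a differential field and $F$ a differential subfield.
\begin{itemize}
\item[(a)] $F$ and $\Omega^\delta$ are linearly disjoint over $F^\delta$. That is, elements of $F$ that are linearly dependent over $\Omega^\delta$ are linearly dependent over $F^\delta$.
\item[(b)] If $D$ is a field with $F^\delta\subseteq D\subseteq\Omega^\delta$, then $(FD)^\delta=D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Linear disjointness is symmetric. So if it fails, there are $c_1,\dots,c_n\in\Omega^\delta$ that are independent over $F^\delta$ and dependent over $F$. Take $n$ minimal and write $c_n=\sum_{i<n}u_ic_i$ with $u_i\in F$. Then $\sum_{i<n}\delta(u_i)c_i=0$. By minimality all the $u_i$ lie in $F^\delta$, a contradiction.

(b) Write $c\in(FD)^\delta$ as $\sum d_iu_i/\sum e_iu_i$, where $d_i,e_i\in D$ and the $u_i\in F$ are linearly independent over $F^\delta$. The relation $\sum(d_i-ce_i)u_i=0$ has constant coefficients, so they all vanish by~(a). Some $e_i$ is nonzero, and $c=d_i/e_i\in D$.
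\end{proof}

\bigskip
\section{Bounding nonorthogonality}
\label{sec:bound}

\noindent
Let $k$ be a field of characteristic zero, and let $K$ and $M$ be field extensions of $k$ equipped with $k$-linear derivations. Assume that $K$ is regular over $k$, as is automatic when $k$ is algebraically closed. The tensor products over $k$ that appear below are then domains. Their fraction fields carry a unique derivation $\delta$ extending the given derivations of the factors.

\begin{theorem}
\label{fields}
If $\Frac(K\otimes K)^\delta=k$, then $\Frac(K\otimes M)^\delta=M^\delta$.
\end{theorem}

\begin{proof}
Work in $\Frac(K\otimes K\otimes M)$, and call the three factors $K_1,K_2,M$. Set
$$I:=(K_1M)^\delta\qquad\text{and}\qquad F:=K_1I.$$
Given $f\in I$, we must show that $f\in M$.

Let $\partial$ be the derivation of $K_1M$ that agrees with $\delta$ on $K_1$ and vanishes on $M$. It exists because $\delta$ is $k$-linear. It commutes with $\delta$, as one sees on $K_1$ and on $M$. Hence $\partial$ preserves $I$, and so it preserves $F$. Since $K_1^\partial=K_1^\delta=k$, Lemma~\ref{disjoint}(b) gives $(K_1M)^\partial=M$. Thus $F^\partial=F\cap M$.

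Write
\begin{equation}
\label{quotient}
f=\frac{a_1u_1+\dots+a_nu_n}{b_1u_1+\dots+b_nu_n}
\end{equation}
with $a_i,b_i\in M$ and with $u_i\in K_1$ linearly independent over $k$, hence over $M$. We claim that the $a_i$ and $b_i$ can be chosen in $F\cap M$. Indeed, \eqref{quotient} shows that the elements $u_1,\dots,u_n,fu_1,\dots,fu_n$ of $F$ are linearly dependent over $M$. By Lemma~\ref{disjoint}(a), applied to $\partial$, they are linearly dependent over $F\cap M$. So $\sum a_iu_i=f\sum b_iu_i$ for new coefficients $a_i,b_i\in F\cap M$, not all zero. Here $\sum b_iu_i\neq0$, for otherwise both sums, and hence all the coefficients, would vanish. This proves the claim.

Now let $\iota:K_1M\to K_2M$ be the isomorphism over $M$ that identifies the two copies of $K$. It commutes with $\delta$, so $\iota(f)$ is a $\delta$-constant. Applying $\iota$ to~\eqref{quotient}, with the new coefficients, shows that
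$$\iota(f)\in K_2F=(K_1K_2)I.$$
By hypothesis $(K_1K_2)^\delta=k$, so by Lemma~\ref{disjoint}(b) the $\delta$-constants of $(K_1K_2)I$ are just $I$. Therefore $\iota(f)\in I\subseteq K_1M$. But also $\iota(f)\in K_2M$, and $K_1M$ and $K_2M$ are linearly disjoint over $M$. Hence $\iota(f)\in M$, and so $f\in M$.
\end{proof}

It remains to translate this into the two languages of the Introduction.

\begin{corollary}
\label{geometric}
The geometric formulation of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{fields} to $K=k(X)$ and $M=k(Y)$. For the cartesian powers, take $Y=X^{n-1}$ and use induction, starting with $Y$ a point.
\end{proof}

\begin{corollary}
\label{modeltheoretic}
The model-theoretic formulation of Theorem~\ref{main} holds.
\end{corollary}

\begin{proof}
Let $\C$ be the field of constants of a saturated model of $\dcf$, let $k\subseteq\C$ be the field generated by the parameters of $p$, and let $M\supseteq k$ be any small differential subfield. Take $a\models p$ independent from $M$ over $k$, and let $K$ be the differential field generated by $a$ over $k$. We must show that $a$ is independent from $\C$ over $M$.

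Recall that independence in $\dcf$ is algebraic independence of the generated differential fields, and that stationarity of $p$ means that $K$ is regular over $k$. So $KM\cong\Frac(K\otimes M)$, and a realisation of $p^{(2)}$ generates a copy of $\Frac(K\otimes K)$. The constants of the latter field are algebraic over $k$ by weak orthogonality, so they lie in $k$ by regularity. Theorem~\ref{fields} now gives $(KM)^\delta=M^\delta$. By Lemma~\ref{disjoint}(a), $KM$ and $\C$ are linearly disjoint over $M^\delta$. Hence $KM$ and $M\C$ are linearly disjoint over $M$, as required.
\end{proof}

\begin{remark}
Lemma~\ref{disjoint} holds for a field endomorphism $\sigma$ and its fixed field: in the proof of~(a), apply $\sigma-\operatorname{id}$ instead of $\delta$. The proof of Theorem~\ref{fields} then works for $k$-linear endomorphisms, with $\partial$ replaced by $\sigma\otimes\operatorname{id}$, and in any characteristic. This recovers~\cite[Corollary~B]{BMS}, the analogue of Theorem~\ref{main} for dominant rational self-maps.
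\end{remark}

\bigskip
\section{Abelian reduction}
\label{sec:abred}

\noindent
From now on $\U$ is a sufficiently saturated model of a complete totally transcendental theory that eliminates imaginaries, and $\C$ is a $0$-definable pure algebraically closed field in $\U$.

\medskip
\subsection{Binding groups}
A stationary type $p\in S(B)$ is {\em $\C$-internal} if $p(\U)\subseteq\dcl(B'\C)$ for some small set $B'\supseteq B$. Its {\em binding group} $\aut(p/\C)$ consists of the permutations of $p(\U)$ induced by automorphisms of $\U$ that fix $B\C$ pointwise. A {\em definable function} $g:p\to q$, where $q\in S(B)$, is a $B$-definable function taking $p(\U)$ to $q(\U)$. It is a {\em fibration} if $\tp(a/Bg(a))$ is stationary for $a\models p$. Besides basic stability theory, we use two standard facts.

\begin{fact}[{\cite[Chapter~7, Theorem~4.8 and Remark~4.9]{Pi}}]
\label{binding}
If $p\in S(B)$ is $\C$-internal, then $\aut(p/\C)$ can be identified with a $B$-definable group acting relatively $B$-definably on $p(\U)$. With extra parameters, it is definably isomorphic to the group of $\C$-points of an algebraic group.
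\end{fact}

\begin{fact}[Chevalley, Rosenlicht; see~\cite{Ro}]
\label{groups}
Let $G$ be an algebraic group over an algebraically closed field.
\begin{itemize}
\item[(a)] $G$ has a largest connected linear subgroup $L$. This subgroup is normal, and $G/L$ is an abelian variety, commutative if $G$ is connected.
\item[(b)] If $G$ is connected, then its quotient by its centre is linear.
\end{itemize}
\end{fact}

Since $\C$ is pure, definable subgroups of algebraic groups over $\C$ are closed, and definable homomorphisms between them are morphisms up to a power of Frobenius. We may therefore treat binding groups as algebraic groups and apply Fact~\ref{groups} to them. An {\em isogeny} will be a surjective definable homomorphism with finite kernel.

If $p$ is $\C$-internal and $g:p\to q$ is a definable function, then $q$ is $\C$-internal too. Restricting automorphisms of $\U$ gives a surjective homomorphism
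$$g_*:\aut(p/\C)\to\aut(q/\C),\qquad g_*(\sigma)\,g(a)=g(\sigma a).$$
It is definable because, by the descending chain condition on stabilisers, an element of $\aut(q/\C)$ is determined by its values at finitely many given points.

\medskip
\subsection{The space of orbits}
Fix a $\C$-internal type $p\in S(B)$. Let $G:=\aut(p/\C)$, and let $L\leq G$ be as in Fact~\ref{groups}(a). Its characterisation makes $L$ invariant under automorphisms of $\U$ over $B$, so $L$ is $B$-definable. Fix $a\models p$, and let $b$ be a code for the $Ba$-definable set $La$. Then $b=f(a)$ for some $B$-definable function $f$. Put $p_{\ab}:=\tp(b/B)$.

An automorphism $\tau$ of $\U$ over $B$ takes $La$ to $L\tau(a)$. Thus
\begin{equation}
\label{orbit}
\tau(b)=b\iff\tau(a)\in La.
\end{equation}
Consequently the fibres of $f$ on $p(\U)$ are the $L$-orbits, and $La$ is the set of realisations of $\tp(a/Bb)$.

\begin{theorem}
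\label{exists}
The function $f:p\to p_{\ab}$ is a fibration and satisfies (1) and (2) of Theorem~\ref{abred}.
\end{theorem}

\begin{proof}
Let $\sim$ be a $Bb$-definable equivalence relation on $La$ with finitely many classes. By~\eqref{orbit}, the elements of $L$ extend to automorphisms fixing $Bb$, so they permute these classes. This action is definable and transitive, and $L$ is connected, so there is only one class. By the finite equivalence relation theorem, $\tp(a/Bb)$ is stationary. Thus $f$ is a fibration.

Since $f$ is constant on $L$-orbits, $L\leq\ker f_*$. So $\aut(p_{\ab}/\C)$ is a quotient of $G/L$, which proves~(1).

Suppose that $g:p\to q$ is a definable function and that $\aut(q/\C)$ is an abelian variety. Then $g_*(L)$ is connected, linear and projective, hence trivial. So $g$ is constant on $La$. By~\eqref{orbit}, every automorphism fixing $Bb$ fixes $g(a)$. That is, $g(a)\in\dcl(Bf(a))$, which proves~(2).
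\end{proof}

\bigskip
\section{The binding group of the orbit space}

\noindent
Keep the notation above, and assume now that $B=\acl(B)$ and that $p$ is {\em weakly $\C$-orthogonal}, meaning that $a$ is independent from $\C$ over $B$. The following lemma is standard. The choice of $\eta$ in its proof follows~\cite[\S2.1]{JM}.

\begin{lemma}
\label{connected}
$G$ is connected and acts transitively on $p(\U)$.
\end{lemma}

\begin{proof}
As $\C$ is stably embedded, tuples with the same type over $B\C$ are conjugate under an automorphism fixing $B\C$. By our assumptions $p$ has a unique extension to $B\C$. So $p(\U)=Ga$, and this set is $B$-definable.

For large $n$, the $B$-definable set of tuples in $p(\U)^n$ with trivial stabiliser in $G$ is nonempty. Choose $\eta$ in it with $\tp(\eta/B)$ isolated. Every element of $\dcl(B\eta)\cap\C$ has isolated type over $B$. It therefore lies in $B$, since $\C$ is strongly minimal and $B\cap\C$ is infinite. By stable embeddedness and elimination of imaginaries in $\C$, the type $\tp(\eta/B)$ has a unique extension to $B\C$, so its set of realisations is $G\eta$. This set consists of finitely many orbits of the connected component $G^\circ$. Their codes lie in $\acl(B)=B$, and $\tp(\eta/B)$ is complete, so there is only one orbit. Thus $G^\circ\eta=G\eta$, and $G^\circ=G$.
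\end{proof}

\begin{theorem}
\label{isogeny}
The kernel of $f_*:G\to\aut(p_{\ab}/\C)$ is $LG_a$, and $L$ has finite index in it. Hence (3) of Theorem~\ref{abred} holds.
\end{theorem}

\begin{proof}
The stabiliser of $b$ in $G$ is $LG_a$. It is normal because $G/L$ is commutative. As $G$ is transitive on $p_{\ab}(\U)$, this stabiliser is the kernel of $f_*$.

A central element of $G$ that fixes $a$ fixes all of $Ga=p(\U)$, and so is trivial. Thus $G_a$ embeds in the quotient of $G$ by its centre, and is linear by Fact~\ref{groups}(b). Its connected component therefore lies in $L$, and $LG_a/L$ is finite.
\end{proof}

We finish by showing that the isogeny cannot be replaced by an isomorphism.

\begin{example}
\label{counter}
Let $E$ be a complex elliptic curve with endomorphism ring $\mathbb Z$, and let $e\in E$ have order two. Let $\Aff$ be the group of affine transformations of the line, and let $s\in\Aff$ be $z\mapsto-z$. Put
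$$\Gamma:=E\times\Aff\qquad\text{and}\qquad H:=\{1,(e,s)\}.$$
As $H$ has order two and is not normal, $\Gamma$ acts faithfully on $\Gamma/H$.

Consider the structure consisting of the complex field, with all its elements named, and a second sort $P$ carrying a simply transitive right action of $\Gamma(\mathbb C)$. Add imaginaries, and let $\U$ be a saturated elementary extension, with field $\C$. Choosing $x_0\in P$ identifies $P$ with $\Gamma(\C)$. So the theory is totally transcendental, $\C$ is pure, and the automorphisms of $\U$ fixing $\C$ are the left translations by $\Gamma(\C)$. This group is generated by divisible subgroups, so it has no proper subgroup of finite index. It therefore fixes $B:=\acl(\emptyset)$ pointwise.

It follows that all elements of $P/H$ have the same type over $B\C$. Their type $p$ over $B$ is thus stationary and weakly $\C$-orthogonal. It is $\C$-internal, since $P/H\subseteq\dcl(x_0\C)$. Its binding group is $G=\Gamma(\C)$, with $L=\Aff(\C)$, and the stabiliser of $x_0H$ is $H$. By Theorem~\ref{isogeny},
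$$G/L\cong E(\C)\qquad\text{whereas}\qquad\aut(p_{\ab}/\C)\cong(E/\langle e\rangle)(\C).$$
These groups are not definably isomorphic. Otherwise $E$ would have an endomorphism of degree two, but the degrees of its endomorphisms are squares.
\end{example}

\begin{remark}
Properties (1) and (2) determine $p_{\ab}$ up to interdefinability, so the example does not depend on our construction. The proof of~\cite[Theorem~4.2]{JM} shows that $\ker f_*$ is linear, and concludes from~\cite[Fact~2.8(a)]{JM} that it is contained in $L$. That step is valid only for connected subgroups. In the example, $\ker f_*=\langle e\rangle\times\Aff(\C)$ is linear and has two components.
\end{remark}

\bigskip

\begin{thebibliography}{10}

\bibitem{BMS}
Jason Bell, Rahim Moosa, and Matthew Satriano.
\newblock On invariant rational functions under rational transformations.
\newblock arXiv:2306.11108.

\bibitem{Br}
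Michel Brion.
\newblock On the geometry of algebraic groups and homogeneous spaces.
\newblock arXiv:0909.5014.

\bibitem{EJ}
Christine Eagles and L\'eo Jimenez.
\newblock Internality of autonomous algebraic differential equations.
\newblock arXiv:2409.01863.

\bibitem{Fu}
Harry Furstenberg.
\newblock {\em Recurrence in ergodic theory and combinatorial number theory}.
\newblock Princeton University Press, 1981.

\bibitem{Is}
Makoto Ishida.
\newblock On algebraic homogeneous spaces.
\newblock {\em Pacific J. Math.}, 15(2), 1965.

\bibitem{JM}
R\'emi Jaoui and Rahim Moosa.
\newblock Abelian reduction in differential-algebraic and bimeromorphic geometry.
\newblock {\em Ann. Inst. Fourier}, 75(4):1811--1853, 2025. arXiv:2207.07515.

\bibitem{KM}
Moshe Kamensky and Rahim Moosa.
\newblock Binding groups for algebraic dynamics.
\newblock arXiv:2405.06092.

\bibitem{Ko}
Ellis~R. Kolchin.
\newblock {\em Differential algebra and algebraic groups}.
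\newblock Academic Press, 1973.

\bibitem{Ma}
Hideyuki Matsumura.
\newblock On algebraic groups of birational transformations.
\newblock {\em Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8)}, 34:151--155, 1963.

\bibitem{Pi}
Anand Pillay.
\newblock {\em Geometric stability theory}.
\newblock Oxford University Press, 1996.

\bibitem{Ro}
Maxwell Rosenlicht.
\newblock Some basic theorems on algebraic groups.
\newblock {\em Amer. J. Math.}, 78:401--443, 1956.

\end{thebibliography}

\end{document}
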